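\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\astmax}{\ast\operatorname{-Max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite character of star regular domains]
{A short proof of the finite character\\ of Clifford star regular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabelli and Picozza proved that, if $\ast$ is a spectral star operation of
finite type, every Clifford $\ast$-regular domain has $\ast$-finite character.
We deduce this theorem directly from the definitions and Nakayama's lemma.
The same argument shows that $t$-stable domains have $t$-finite character,
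while an example shows that Clifford $t$-regular domains need not have it.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows $R$ is an integral domain with quotient field $K$. The word
\emph{ideal} stands for nonzero fractional ideal, and an ideal contained in
$R$ is called \emph{integral}.

The domain $R$ is \emph{Clifford regular} if each ideal $I$ can be written as
$I=I^2X$ for some ideal $X$, and it has \emph{finite character} if each
nonzero element lies in only finitely many maximal ideals. Bazzoni showed that
the first property implies the second, initially for integrally closed domains
\cite[Theorem 4.5]{B1} and then in general \cite[Theorem 4.7]{B2}. For stable
domains, which are Clifford regular, this is due to Olberding
\cite[Theorem 3.3]{O}.

Both properties have versions relative to a star operation $\ast$. The
corresponding implication was obtained for Pr\"ufer $v$-multiplication domains
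by Kabbaj and Mimouni \cite[Theorem 3.2]{KM1}, and in the setting of ideal
systems by Halter-Koch \cite{HK}. Gabelli and Picozza then proved it for every
domain and every spectral star operation of finite type
\cite[Theorem 5.2]{GP2}. Their result contains Bazzoni's, and it is the
subject of this paper.

The shortest earlier argument known to us is the one in \cite{GP2}; a version
for the identity operation appears in \cite[Theorem 12(d)]{G}. It starts from
an infinite family of pairwise $\ast$-comaximal $\ast$-finite ideals with a
common nonzero element, supplied by a criterion from \cite{DZ, FPT}. One shows
that these ideals are $\ast$-stable, that their endomorphism rings add up,
after $\ast$-closure, to a fractional overring $E$, and that $E$ inherits
regularity. In $E$ the ideals become invertible with respect to the induced
operation, and they remain proper by a lying-over theorem for the
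$\ast$-integral closure. Finally, regularity gives $E$ the local invertibility
property \cite[Lemma 4.4]{HK}, which rules out such a family
\cite[Proposition 2.1]{FPT}.

Our proof uses none of these results. We keep the first step in a weaker form,
which has a short direct proof, and obtain finitely generated ideals $I_n$.
We choose $X_n$ with $I_n^\ast=(I_n^2X_n)^\ast$ and apply regularity once
more, to $R+\sum X_n$. This forces some $I_n$ to be idempotent in a
localization where it is proper, against Nakayama's lemma. Stability,
invertibility and integral dependence play no part.

Two ideas are borrowed. Splitting a set of maximal ideals repeatedly by a
comaximal pair is a device found in \cite[Section 1]{FPT}. Forming a single
ideal out of the inverses of infinitely many comaximal ideals is also known;
see the proof of \cite[Theorem 1.9]{GP1} and \cite[Lemma 1.10]{FPT}. What we
add is that, with the $X_n$ in place of inverses, the ideals need not be made
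invertible first.

Section 1 contains the definitions, and Section 2 the whole proof
(Theorem \ref{main}).

Section 3 concerns operations of finite type that may not be spectral. We show
that the conclusion still holds for $\ast$-stable domains
(Corollary \ref{stable}), but can fail for $\ast$-regular ones
(Example \ref{ex}). We know of no earlier source for these two complements.

\section{Preliminaries and notation}

A \emph{star operation} on $R$ is a map $A\mapsto A^\ast$ on the set of ideals
such that $R^\ast=R$ and, for all ideals $A$, $B$ and all nonzero $a\in K$,
\[
(aA)^\ast=aA^\ast,\qquad A\sub A^\ast=A^{\ast\ast},\qquad
A\sub B\ \Rightarrow\ A^\ast\sub B^\ast .
\]
These axioms give $(A^\ast B)^\ast=(AB)^\ast$. The operation is \emph{of
finite type} if each element of $A^\ast$ belongs to $F^\ast$ for some finitely
generated ideal $F\sub A$. The identity $d$ is an example. Another is the
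$t$-operation: $A^t$ is the union of the ideals $F^v:=(R:(R:F))$, with
$F\sub A$ finitely generated, where $(B:C):=\{z\in K : zC\sub B\}$.

Let $\ast$ be of finite type. An ideal that is maximal among the proper
integral ideals $A$ with $A=A^\ast$ is called \emph{$\ast$-maximal}. Such
ideals are prime, and we write $\astmax(R)$ for the set of them. The domain
$R$ has \emph{$\ast$-finite character} if each nonzero element belongs to only
finitely many members of $\astmax(R)$. Set
\[
A^{\tilde\ast}:=\bigcap_{M\in\astmax(R)}A_M,\qquad\text{where } A_M:=AR_M .
\]
To say that $\ast$ is \emph{spectral and of finite type} means that
$\ast=\tilde\ast$ (see \cite[Section 1]{GP2}). The main examples are $d$ and
$w:=\tilde t$. In this case $A\sub A^\ast\sub A_M$, and therefore
\begin{equation}\label{loc}
(A^\ast)_M=A_M\quad\text{for every ideal $A$ and every } M\in\astmax(R).
\end{equation}

The domain $R$ is \emph{Clifford $\ast$-regular} if for each ideal $I$ there
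is an ideal $X$ such that $I^\ast=(I^2X)^\ast$. It is \emph{Boole
$\ast$-regular} if $X$ can always be taken principal. It is
\emph{$\ast$-stable} if $(I(E:I^\ast))^\ast=E$ for each ideal $I$, where
$E:=(I^\ast:I^\ast)$.

\section{The $\ast$-finite character}

We first separate infinitely many $\ast$-maximal ideals from each other by
finitely generated ideals.

\begin{lemma}\label{sep}
Let $\ast$ be a star operation of finite type on $R$, and let $x\neq0$ belong
to infinitely many $\ast$-maximal ideals. Then there are
$M_1,M_2,\ldots\in\astmax(R)$ and finitely generated integral ideals
$I_1,I_2,\ldots$, all containing $x$, such that $I_i\sub M_j$ if and only if
$i=j$.
\end{lemma}

\begin{proof}
Let $\Omega_1$ be the set of $\ast$-maximal ideals containing $x$. Given an
infinite set $\Omega_n\sub\Omega_1$, take distinct $M,N\in\Omega_n$. Since
$1\in(M+N)^\ast$, there are finitely generated ideals $A\sub M$ and $B\sub N$
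with $1\in(A+B)^\ast$. No $\ast$-maximal ideal contains both $A$ and $B$. So,
exchanging $(M,A)$ with $(N,B)$ if necessary, the set
\[
\Omega_{n+1}:=\{P\in\Omega_n : A\not\sub P\}
\]
is infinite. Put $M_n:=M$ and note that $M_n\in\Omega_n\sm\Omega_{n+1}$, so
that $M_n$ differs from $M_1,\dots,M_{n-1}$. Let $I_n$ be generated by $A$,
$x$, and one element of $M_n\sm M_j$ for each $j<n$. Then $I_n\sub M_n$ and
$I_n\not\sub M_j$ for $j<n$. The same holds for $j>n$, because then
$M_j\in\Omega_{n+1}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{GP2}}]\label{main}
Let $\ast$ be a spectral star operation of finite type on $R$. If $R$ is
Clifford $\ast$-regular, then it has $\ast$-finite character.
\end{theorem}

\begin{proof}
Suppose not, and take $x$, $M_n$, $I_n$ as in Lemma \ref{sep}. Choose ideals
$X_n$ with $I_n^\ast=(I_n^2X_n)^\ast$. From $I_n^2X_n\sub R$ we get
$x^2X_n\sub R$, and also $X_n\sub R_{M_j}$ for $j\neq n$. In particular
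\[
J:=R+\sum_{n\geq1}X_n\sub x^{-2}R
\]
is an ideal, so $J^\ast=(J^2Y)^\ast$ for some ideal $Y$. Since $1\in J$ and
$\ast$ is of finite type, $1\in(F^2Y)^\ast$ for some partial sum
$F:=R+X_1+\dots+X_m$. Put $M:=M_{m+1}$, $I:=I_{m+1}$ and $X:=X_{m+1}$. Then
\begin{equation}\label{FJ}
F_M=R_M,\qquad J_M=R_M+X_M .
\end{equation}

Now localize at $M$, using \eqref{loc} and \eqref{FJ}. We have
$1\in F_M^2Y_M=Y_M$, and so
\[
J_M^2\sub J_M^2Y_M=J_M .
\]
Moreover $I_M^2J_M=I_M^2+I_M^2X_M=I_M^2+I_M=I_M$. Hence
\[
I_M=I_M^2J_M=I_M^3J_M^2\sub I_M^3J_M=I_M^2 .
\]
But $I_M$ is nonzero, finitely generated and contained in $MR_M$. This
contradicts Nakayama's lemma.
\end{proof}

\section{Star operations of finite type}

For an arbitrary operation of finite type, \eqref{loc} is not available. We
can still repeat the last computation if we replace $A_M$ by $A^\ast R_M$,
as is done when localizing ideal systems.

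\begin{prop}\label{ft}
Let $\ast$ be a star operation of finite type on $R$. Assume that $R$ is
Clifford $\ast$-regular and does not have $\ast$-finite character. Then there
are $M\in\astmax(R)$, a finitely generated ideal $I\sub M$ and $s\in R\sm M$
such that $sI\sub(I^2)^\ast$.
\end{prop}

\begin{proof}
The first paragraph of the proof of Theorem \ref{main} does not use
\eqref{loc}, and we keep its notation. Write $A\preceq B$ if
$A\sub B^\ast R_M$. We claim that this implies
$(AC)^\ast\sub(BC)^\ast R_M$ for every ideal $C$. Indeed, each
$z\in(AC)^\ast$ lies in $(A_0C)^\ast$ for some finitely generated
$A_0\sub A$. Taking $u\in R\sm M$ with $uA_0\sub B^\ast$, we get
$uz\in(B^\ast C)^\ast=(BC)^\ast$. Thus $\preceq$ is compatible with
multiplication, and the case $C=R$ shows that it is transitive.

By \eqref{FJ} we have $R\preceq F^2Y\preceq Y$, whence
$J^2\preceq J^2Y\preceq J$. Also $I\preceq I^2J$ because $X\sub J$, and
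$I^2J\preceq I$ by \eqref{FJ}. Therefore
\[
I\preceq I^2J\preceq I^3J^2\preceq I^3J\preceq I^2 .
\]
As $I$ is finitely generated, a single $s\notin M$ satisfies
$sI\sub(I^2)^\ast$.
\end{proof}

For $\ast=\tilde\ast$, the following is part of \cite[Theorem 1.9]{GP1}.

\begin{cor}\label{stable}
If $\ast$ is a star operation of finite type and $R$ is $\ast$-stable, then
$R$ has $\ast$-finite character. In particular, $t$-stable domains have
$t$-finite character.
\end{cor}

\begin{proof}
For an ideal $I$, put $E:=(I^\ast:I^\ast)$ and $Z:=(E:I^\ast)$. Then
$(IZ)^\ast=E$, so $(I^2Z)^\ast=(IE)^\ast=I^\ast$. Thus $R$ is Clifford
$\ast$-regular. If $M$, $I$, $s$ were as in Proposition \ref{ft}, we would
have $s\in sE=(sIZ)^\ast\sub(I^2Z)^\ast=I^\ast\sub M$, which is false.
\end{proof}

A Clifford $t$-regular domain has $t$-finite character when each prime
$t$-ideal lies in only one $t$-maximal ideal \cite[Section 5]{GP2}. This is
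not true in general, so the word ``spectral'' cannot be removed from
Theorem \ref{main}. The construction below is a pullback, in the spirit of the
Boole $t$-regular domain of \cite[Example 2.4]{KM2}.

\begin{example}\label{ex}
\emph{A Boole $t$-regular domain without $t$-finite character.}

Let $D:=\mathbb F_2^{\mathbb N}$, embedded diagonally in $B:=D\times D$. Every
$D$-submodule $L$ of $B$ satisfies $L^2=L$. To see this, localize at a maximal
ideal of $D$. Then $L$ becomes an $\mathbb F_2$-subspace of
$\mathbb F_2\times\mathbb F_2$, which is either the whole ring or of the form
$\{0,b\}$ with $b^2=b$.

Choose a surjective homomorphism $\pi\colon T\to B$, where $T$ is a polynomial
ring over $\mathbb F_2$ in sufficiently many indeterminates, and set
$Q:=\ker\pi$ and $R:=\pi^{-1}(D)$. Then $T$ is factorial and
$(0)\neq Q=QT\sub R$, so $T$ is a fractional ideal of $R$.

Let $I$ be an ideal of $R$. Multiplying by a nonzero element of $K$, we may
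assume that $I\sub T$ and that $I$ contains a finitely generated ideal $F$
whose generators have greatest common divisor $1$ in $T$. Then
$(R:F)\sub(T:F)=T$, so $Q\sub F^v\sub I^t$. The same reasoning applied to
$F^2$ gives $Q\sub(I^2)^t$. Since $\pi(I)^2=\pi(I)$, we have $I+Q=I^2+Q$, and
hence
\[
I^t=(I+Q)^t=(I^2+Q)^t=(I^2)^t .
\]
Thus $R$ is Boole $t$-regular.

Let $M_n$ be the maximal ideal of $R$ consisting of the elements whose image
in $D$ has $n$-th coordinate zero. Let $e_n\in D$ be the $n$-th unit vector,
and take $y_n\in T$ with $\pi(y_n)=(e_n,0)$. Then $y_n\notin R$ and
$y_nM_n\sub Q\sub R$. So $M_n^v\neq R$, which forces $M_n=M_n^v$. The $M_n$
are therefore distinct $t$-maximal ideals, and they all contain $Q$.
\end{example}

\begin{remark}
By \cite[Lemma 4.4]{HK}, in a Clifford $t$-regular domain every $t$-ideal
that is principal at each $t$-maximal ideal is $t$-invertible. Hence
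Example \ref{ex} also shows that this property does not imply $t$-finite
character. That question is due to Zafrullah and is recorded in
\cite[Problem 4]{G}.
\end{remark}

\end{document}
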